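\documentclass[twocolumn,floatfix,amsmath,amssymb,prl]{revtex4}
\usepackage{bm}

\begin{document}
\title{Counting Feshbach molecules in Bose-Einstein condensates of arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Projecting pairs of atoms onto a bound state overcounts Feshbach molecules once their size approaches the distance between the atoms. We construct a number operator for the molecular condensate that has integer eigenvalues and never exceeds half the number of atoms. For a large gas of any density we prove that it gives the mean count of an ideal absorbing detector, and we express it in closed form through the one-body density matrix and the pair function. The error of the usual projection is bounded in every many-body state.
\end{abstract}
\maketitle

The molecules formed near a Feshbach resonance can be as large as the spacing of the atoms from which they are made. This regime was entered in the $^{85}$Rb pulse experiments at JILA \cite{Donley02} and, later, in quenches of Bose gases to resonance \cite{Klauss17,Eigen17}. K\"ohler, Gasenzer, Julienne and Burnett \cite{KGJB03} showed that the bond length is about half the scattering length $a$. They determined the molecular density $n_\mathrm{b}$ by projecting each pair of atoms onto the bound state \cite{KGB03}, and found $n_\mathrm{b}/n=6\%$ between the two JILA pulses, where $n$ is the density of atoms. Close to resonance, at $na^3=0.27$, the same method gave more molecules than the atoms can supply. They concluded that a molecular fraction has no meaning there, and this restriction has been retained in subsequent work \cite{KGJ06,Musolino19}. Its origin is that pair operators do not obey Bose commutation relations. The deviation has been bounded for states built by repeated pair creation from the vacuum \cite{Law05,Tichy13}. The closest attempt at a remedy is that of Musolino {\it et al.} \cite{Musolino22}, who divide the pair count by the expectation value of the commutator. This restores the commutation relation only on average, and they left the counting of extended composites as an open difficulty.

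In this letter we shall remove the restriction $na^3\ll1$. We first construct an exactly canonical operator for the molecular condensate and bound the error of the projection method in an arbitrary state. We then prove that, in a large gas, its occupation is the number of molecules that an ideal detector absorbs, and derive an explicit formula for it at any $na^3$. The counts of Refs.~\cite{KGJB03,Musolino22} turn out to be approximations to this formula. Finally, we separate off molecules of all momenta at once. None of the proofs relies on an approximation to the many-body dynamics.

Let $\chi$ be the normalized two-atom state of a molecule, including its center of mass motion and any closed channel components. For identical bosons it has a Schmidt decomposition $\chi=\sum_j\lambda_j\,e_j\otimes e_j$, with orthonormal modes $e_j$, $\lambda_j\ge0$ and $\sum_j\lambda_j^2=1$. If $c_j$ annihilates an atom in $e_j$, the pair is annihilated by
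\begin{align}
A=\frac{1}{\sqrt2}\sum_j\lambda_jc_j^2 .
\end{align}
The projection method measures $X=A^\dagger A$. With $Y=AA^\dagger$ we have
\begin{align}
C=Y-X=1+2\sum_j\lambda_j^2c_j^\dagger c_j ,
\end{align}
so that $1\le C\le1+2\eta N$. Here $N$ is the atom number operator and $\eta=\max_j\lambda_j^2$.

For a molecule at rest in a periodic box of volume $\Omega$, $A=(2\Omega)^{-1/2}\sum_\mathbf{k}\phi_kc_\mathbf{k}c_{-\mathbf{k}}$, where $\phi_k$ is the real Fourier transform of the bound state. The Schmidt coefficients are $|\phi_k|/\sqrt\Omega$. In the large volume limit $\langle A\rangle/\sqrt\Omega$ is the amplitude $\Psi_\mathrm{b}$ of Ref.~\cite{KGJB03}, and $n_\mathrm{b}=|\Psi_\mathrm{b}|^2$. The universal wave function $e^{-r/a}/(\sqrt{2\pi a}\,r)$ has
\begin{align}
\phi_k=\frac{\sqrt{8\pi a^3}}{1+k^2a^2},\qquad
\eta=\frac{8\pi a^3}{\Omega},
\label{halo}
\end{align}
up to a normalization factor that tends to 1 as $\Omega\to\infty$. Thus $\eta\to0$ is the thermodynamic limit, while $\eta N=8\pi na^3$ measures the overlap of the molecules.

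We shall now construct the molecule number. Since $S=Y^{1/2}\ge1$, the polar decomposition $A^\dagger=VS$ defines an isometry $V$, with $V^\dagger V=1$, which adds two atoms. Its range is the orthogonal complement of the space $\mathcal K$ of states annihilated by $A$. At fixed $N$ the operator $V^\dagger$ can act at most $N/2$ times. The Fock space $\mathcal F$ is therefore the orthogonal sum of the spaces $V^m\mathcal K$, $m=0,1,\ldots$ \cite{Wold}. We define
\begin{align}
M=\sum_{j\ge1}V^jV^{\dagger j},\qquad b^\dagger=V\sqrt{M+1}.
\label{M}
\end{align}
The operator $M$ has the value $m$ on $V^m\mathcal K$. Consequently
\begin{align}
[b,b^\dagger]=1,\qquad b^\dagger b=M\le N/2 .
\end{align}
The Fock space has factorized into an ideal molecular mode and a remainder containing $N-2M$ atoms.

To compare $M$ with the pair count we write $X=VYV^\dagger=V(X+C)V^\dagger$. Iterating this relation gives the finite sum
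\begin{align}
X=\sum_{j\ge1}V^jCV^{\dagger j}.
\label{iterate}
\end{align}
In the $j$th term $C$ acts on $N-2j$ atoms, and $V^jV^{\dagger j}$ projects onto $M\ge j$. The bounds on $C$ then yield the operator inequality
\begin{align}
M\le A^\dagger A\le M\,[1+2\eta(N-M-1)].
\label{sandwich}
\end{align}
It holds for every $\chi$ and in every many-body state, with or without a trap. The lower bound is attained for $N=2$. The upper bound is an equality when $\chi$ has $1/\eta$ equal Schmidt coefficients.

A detector provides an independent definition of the molecule number. We idealize it as absorbing pairs in the state $\chi$, and no others, on a time scale on which the atoms do not move. In units of the inverse absorption rate of a single molecule, observables then evolve with the Lindblad generator
\begin{align}
\mathcal LO=A^\dagger OA-\tfrac12\{X,O\}.
\end{align}
The pair count $X$ is the initial counting rate. The mean total count is the expectation value of
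\begin{align}
N_\mathrm{det}=\int_0^\infty dt\;e^{t\mathcal L}X .
\end{align}
The integral converges because $\mathcal LX=-A^\dagger CA\le-X$ and $e^{t\mathcal L}$ preserves positivity, so that $e^{t\mathcal L}X\le e^{-t}X$.

To state our main result we put $\ell_j=\lambda_j/\sqrt\eta\le1$ and introduce the intensive operators
\begin{align}
p_r&=\eta\sum_j\ell_j^rc_j^2, & r&=1,3,\ldots,\\
z_r&=\eta\sum_j\ell_j^r\big(c_j^\dagger c_j+\tfrac12\big), & r&=2,4,\ldots,
\end{align}
together with $u_r=\frac12(p_1^\dagger p_r+p_r^\dagger p_1)$. In this notation $A=p_1/\sqrt{2\eta}$, $u_1=2\eta X$ and $C=2z_2$. For numerical values of $u_r$ and $z_r$ we define
\begin{align}
W(s)=\sum_{r\ \mathrm{odd}}\frac{u_r}{\sqrt{u_1}}\frac{s^r}{r!}
-\sum_{r\ \mathrm{even}}z_r\frac{s^r}{r!},
\label{W}
\end{align}
omitting the first sum if $u_1=0$. The following two statements hold for every $K>0$, however large.

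(i) For each $\epsilon>0$ there is an $\eta_0(\epsilon,K)>0$ such that, for all $\chi$ with $\eta<\eta_0$,
\begin{align}
(1-\epsilon)M\le N_\mathrm{det}\le(1+\epsilon)M
\label{detector}
\end{align}
on the subspace $\eta N\le K$.

(ii) Consider a sequence of pair states with $\eta\to0$, and of many-body states in which the probability of $\eta N>K$ tends to zero. If each $u_r$ and $z_r$ converges in probability to a number, then
\begin{align}
2\eta M\longrightarrow\max_sW(s)
\label{limit}
\end{align}
in probability, with $W$ evaluated at these numbers. This covers states of fixed atom number as well as states of broken phase symmetry.

We shall prove both statements by finding one operator $F$ that approximates $M$ as well as $N_\mathrm{det}$. All norms below refer to the subspace $\eta N\le K$, and all estimates are uniform in $\chi$.

The first step is to pass to commuting variables, as in the mean field theory of open systems \cite{Hepp73,Carollo21}. Since $\eta\sum_j\ell_j^2=1$, we have $0\le z_r\le\eta N+\frac12$. Equation~(\ref{sandwich}), applied to the normalized pair state with coefficients proportional to $\ell_j^r$, gives $p_r^\dagger p_r\le\eta N(1+2\eta N)$. Both $z_r$ and $p_r$ are therefore bounded by $R=2K+1$. The nonzero commutators are
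\begin{align}
[p_r,p_{r'}^\dagger]=4\eta z_{r+r'},\qquad
[p_r,z_{r'}]=2\eta p_{r+r'}
\label{algebra}
\end{align}
and their adjoints. Hence every fixed polynomial in these operators is $O(1)$, and the commutator of two polynomials is $\eta$ times a polynomial.

There is one further constraint. For real $s$ and $\theta$ let
\begin{align}
d_j=c_j\cosh(s\ell_j/2)-e^{i\theta}c_j^\dagger\sinh(s\ell_j/2).
\label{Bogoliubov}
\end{align}
Expanding $\eta\sum_j\ell_j^2(d_j^\dagger d_j+\frac12)\ge\frac12$ in powers of $s$ gives
\begin{align}
\sum_{r\ge0}\Big[\frac{z_{2r+2}s^{2r}}{(2r)!}
-\frac{\mathrm{Re}(e^{-i\theta}p_{2r+3})s^{2r+1}}{(2r+1)!}\Big]\ge\frac12 ,
\label{constraint}
\end{align}
where the series converges in norm. Let $\mathcal S$ be the set of numerical sequences $(p_r,z_r)$ that are bounded by $R$ and satisfy Eq.~(\ref{constraint}) for all $s$ and $\theta$. It is compact in the product topology. Choosing $\theta=\arg p_1$ shows that $W''\le-\frac12$ on $\mathcal S$.

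Take any sequence of states with $\eta\to0$ and $\eta N\le K$. Along a subsequence the expectation values of all polynomials converge. By Eq.~(\ref{algebra}) the limit is a positive functional on a commutative algebra with bounded generators, and hence a probability measure. Equation~(\ref{constraint}) remains valid when placed between any polynomial and its adjoint, so the measure is supported on $\mathcal S$. It follows that a Hermitian, number conserving polynomial whose numerical values on $\mathcal S$ are bounded by $\delta$ has norm at most $\delta+o(1)$. Otherwise a sequence of states violating this bound would produce a measure that violates it too.

The second step is to solve a classical equation on $\mathcal S$. The generator can be written as
\begin{align}
\mathcal LO=\frac{1}{4\eta}\big(p_1^\dagger[O,p_1]+[p_1^\dagger,O]p_1\big).
\end{align}
By Eq.~(\ref{algebra}) it acts on polynomials, up to $O(\eta)$, as the derivation $\mathcal D$ with $\mathcal Dp_r=-z_{r+1}p_1$ and $\mathcal Dz_r=-u_{r+1}$. In particular $\mathcal Du_r=-z_2u_r-u_1z_{r+1}$. We define $w(\sigma)=\sum_{r\ge1}w_r\sigma^r/r!$ by
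\begin{align}
w_r=\begin{cases}
u_r\,u_1^{(r-3)/2}, & r\ \text{odd},\\
-z_r\,u_1^{(r-2)/2}, & r\ \text{even}.
\end{cases}
\end{align}
These coefficients are polynomials, with $w_1=1$ and $|w_r|\le R^r$ on $\mathcal S$, and $u_1w(\sigma)=W(\sigma\sqrt{u_1})$. Direct differentiation gives $\mathcal Dw_r=w_{r+1}-(r-2)z_2w_r$. Summing over $r$, we obtain
\begin{align}
(2z_2-\mathcal D)w=1-(1-z_2\sigma)w'.
\label{transport}
\end{align}
On $\mathcal S$ we have $w'(0)=1$ and $w''\le-\frac12$. Thus $w$ has a unique maximum $g$, attained in $0<\sigma\le2$, and $u_1g=\max_sW$. At the maximum the right hand side of Eq.~(\ref{transport}) equals 1.

We need a polynomial with nearly the same property. Let $w_{(L)}$ be the series for $w$ truncated at order $L$. As $L\to\infty$, the functions $w_{(L)}$, $w_{(L)}'$, $w_{(L)}''$ and $\mathcal Dw_{(L)}$ converge uniformly on $\mathcal S$ for $|\sigma|\le4$. For large $L$, therefore, $w_{(L)}''\le-\frac13$ in this interval, and $w_{(L)}$ has a single critical point $\sigma_L\in(0,3]$ there. By the implicit function theorem, $g_L=w_{(L)}(\sigma_L)$ is a smooth function of finitely many $u_r$ and $z_r$, in a neighborhood of their range. Since $\sigma_L$ is critical, $\mathcal Dg_L=(\mathcal Dw_{(L)})(\sigma_L)$. Equation~(\ref{transport}) now gives $(2z_2-\mathcal D)g_L\to1$, and also $g_L\to g$, uniformly on $\mathcal S$. The Weierstrass theorem allows us to approximate $g_L$, along with its first derivatives, by a polynomial. For any $\delta>0$ we thus obtain a real polynomial $G$ in the $u_r$ and $z_r$ such that, on $\mathcal S$,
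\begin{align}
|G-g|\le\delta,\qquad|(2z_2-\mathcal D)G-1|\le\delta .
\label{G}
\end{align}

In the third step we regard $G$ as a symmetrically ordered operator and set $F=A^\dagger GA$. According to the first step and Eq.~(\ref{G}),
\begin{align}
\tfrac12\{Y,G\}-F=\tfrac12\{C,G\}-\mathcal LG=1+E,
\label{key}
\end{align}
with $\|E\|\le2\delta$ for sufficiently small $\eta$. Since $XF=A^\dagger YGA$, this implies $\mathcal LF=-A^\dagger(1+E)A$. We apply $e^{t\mathcal L}$ and integrate over $t$. The boundary term at infinity vanishes because $\pm F\le\|G\|X$. The result is
\begin{align}
(1-2\delta)N_\mathrm{det}\le F\le(1+2\delta)N_\mathrm{det}.
\label{FN}
\end{align}

Equation~(\ref{key}) also determines $M$. From $A^\dagger=VS$ we find
\begin{align}
V^\dagger FV=SGS=F+1+E-\tfrac12T,
\label{shift}
\end{align}
where $T=[S,[S,G]]$. To estimate $T$ we express it as
\begin{align}
T=\int_0^\infty dt\;t\,e^{-tS}\,[Y,[Y,G]]\,e^{-tS},
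\label{T}
\end{align}
which follows from $Y=S^2$ and $\int_0^\infty t\,e^{-t(x+y)}dt=(x+y)^{-2}$. Now $[Y,G]=AG_1+G_2A^\dagger$, where $G_1=[A^\dagger,G]$ and $G_2=[A,G]$ are $\sqrt\eta$ times polynomials. Using $[Y,A]=-AC$ and $[Y,A^\dagger]=CA^\dagger$, we obtain
\begin{align}
[Y,[Y,G]]=SV^\dagger D_1+D_2VS .
\end{align}
Here $D_1=[Y,G_1]-CG_1$ and $D_2=[Y,G_2]+G_2C$. Both are $O(\sqrt\eta)$, because $Y=p_1p_1^\dagger/2\eta$. The bounds $\|tSe^{-tS}\|\le1$ and $\|e^{-tS}\|\le e^{-t}$ in Eq.~(\ref{T}) then give $\|T\|=O(\sqrt\eta)$.

As $F=V(V^\dagger FV)V^\dagger$, we may iterate Eq.~(\ref{shift}) just as in Eq.~(\ref{iterate}). This gives $F=\sum_{j\ge1}V^j(1+E-\frac12T)V^{\dagger j}$. For small $\eta$, therefore,
\begin{align}
(1-3\delta)M\le F\le(1+3\delta)M .
\label{FM}
\end{align}
Equations~(\ref{FN}) and (\ref{FM}) prove statement (i). For statement (ii) we may project onto $\eta N\le K$, since $M$, $u_r$ and $z_r$ commute with $N$. The operators $u_r$ and $z_r$ are then bounded and converge in mean square, and by the first step their limits belong to a point of $\mathcal S$. Equation~(\ref{FM}) gives $\|2\eta M-2\eta F\|\le3\delta K$. Moreover, $2\eta F=u_1G+O(\eta)$ converges in mean square to a number within $R^2\delta$ of $u_1g=\max_sW$. Since $\delta$ is arbitrary, Eq.~(\ref{limit}) follows.

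We shall now apply these results to a homogeneous Gaussian state with condensate amplitude $\Psi$, pair function $\Phi_k$ and noncondensate occupations $\Gamma_k$. We take $\Phi_k$ and $\Gamma_k$ to be bounded and continuous, and the density to be finite. Such states describe Hartree-Fock-Bogoliubov theory as well as the cumulant dynamics of Refs.~\cite{KGJB03,KGB03}, in which $\Gamma_k=|\Phi_k|^2$. By Wick's theorem the variances of $u_r$ and $z_r$ vanish as $\Omega\to\infty$, so statement (ii) applies. Summing the series (\ref{W}) and rescaling $s$, we find that the molecular density $n_\mathrm{m}=\lim M/\Omega$ is
\begin{align}
n_\mathrm{m}=\frac12\max_s\Big\{&\mathrm{Re}(e^{-i\theta}\Psi^2)\sinh s\phi_0\nonumber\\
&-|\Psi|^2(\cosh s\phi_0-1)\nonumber\\
&+\int\frac{d^3k}{(2\pi)^3}\Big[\mathrm{Re}(e^{-i\theta}\Phi_k)\sinh s\phi_k\nonumber\\
&-\big(\Gamma_k+\tfrac12\big)(\cosh s\phi_k-1)\Big]\Big\},
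\label{nm}
\end{align}
with $\theta=\arg\Psi_\mathrm{b}$. This formula replaces $n_\mathrm{b}=|\Psi_\mathrm{b}|^2$ and requires no additional input. The function to be maximized is strictly concave, and $2n_\mathrm{m}\le n$ at all densities.

For the universal wave function (\ref{halo}), Eq.~(\ref{sandwich}) gives
\begin{align}
\frac{n_\mathrm{b}}{1+16\pi na^3}\le n_\mathrm{m}\le n_\mathrm{b}.
\end{align}
Between the JILA pulses $na^3=8\times10^{-5}$ \cite{KGJB03}. With this wave function, overcounting can thus affect the predicted 6\% by at most 0.4\% of its value. The opposite regime is illustrated by a pure condensate immediately after a sudden switch of the magnetic field, for which $\Phi_k=\Gamma_k=0$. Equation~(\ref{nm}) becomes
\begin{align}
\frac{2n_\mathrm{m}}{n}=\max_s\Big[1-e^{-s}-\frac{J(s)}{na^3}\Big],
\end{align}
where
\begin{align}
J(s)&=\frac{1}{4\pi^2}\int_0^\infty dq\;q^2\Big(\cosh\frac{s}{1+q^2}-1\Big)\nonumber\\
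&=\frac{1}{32\pi}\Big(s^2+\frac{s^4}{96}+\frac{7s^6}{46080}+\cdots\Big).
\end{align}
The fraction of atoms counted as bound starts as $8\pi na^3$ and increases to 1 as $na^3\to\infty$. At $na^3=0.27$ the maximum lies at $s\approx1.89$, and the fraction is $0.71$. For the same state the projection method gives the impossible value $2n_\mathrm{b}/n=6.8$.

Equation~(\ref{nm}) has a simple interpretation. The transformation (\ref{Bogoliubov}) is generated by $e^{-i\theta}A-e^{i\theta}A^\dagger$, and it describes the stimulated removal of molecules by a classical field locked to their phase. The expression in braces is the density of atoms removed by a pulse whose area is proportional to $s$. Its slope is proportional to the remaining molecular amplitude, and it reaches its maximum when that amplitude is exhausted. The molecule number is therefore the largest number of pairs that such a pulse can extract. An atom shared among several bonds is removed only once.

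Truncating $W$ at second order in $s$ gives $\langle X\rangle/\langle C\rangle$, which is the prescription of Ref.~\cite{Musolino22}. There it is applied to the fluctuating part of the atomic field, and our results carry over when $c_j$ and $N$ refer to that part. The truncation fails when the molecules overlap. For the pure condensate above it gives $0.47$ instead of $0.71$. An unambiguous test is the state $(A^\dagger)^m|0\rangle$ with equal Schmidt coefficients, which consists of $m$ pairs and is an eigenstate of $M$ with eigenvalue $m$. In this state
\begin{align}
\frac{\langle X\rangle}{\langle C\rangle}=m\,\frac{1+2\eta(m-1)}{1+4\eta m},
\end{align}
which approaches $m/2$ for $\eta m\gg1$ and $m\gg1$. For unequal coefficients the states $(A^\dagger)^m|0\rangle$ are in general not eigenstates of $M$, and other ways of orthogonalizing the pairs may give other counts. Equation~(\ref{detector}) shows that $M$ is the count that agrees with absorption.

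We finally extend the separation to molecules in motion, a problem that goes back to Refs.~\cite{Girardeau63,Brittin80}. In a fixed periodic box let $A_i$ annihilate a normalized molecule with the wave function (\ref{halo}) and total momentum $\mathbf Q_i$, the momenta being enumerated with $\mathbf Q_1=0$. The pair counting observable of Ref.~\cite{KGB03} is $\sum_iA_i^\dagger A_i$. Let $\mathcal K_i$ be the common kernel of $A_1,\ldots,A_i$, and let $\mathcal K_0=\mathcal F$. The intersection $\mathcal K_\infty$ consists of the states in which no pair has a bound component. The $A_i$ commute, so $A_i$ maps $\mathcal K_{i-1}$ into itself. We show below that it maps the $(N+2)$-atom sector of $\mathcal K_{i-1}$ onto the $N$-atom sector. The polar part $V_i$ of the adjoint of this restricted map is then an isometry of $\mathcal K_{i-1}$, with range $\mathcal K_{i-1}\ominus\mathcal K_i$. Hence $\mathcal K_{i-1}=\mathcal K_\infty\oplus\bigoplus_{j\ge i}V_j\mathcal K_{j-1}$. Iteration terminates at each atom number and gives
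\begin{align}
\mathcal F=\bigoplus_{m\ge0}\ \bigoplus_{i_1\le\cdots\le i_m}
V_{i_1}\cdots V_{i_m}\mathcal K_\infty
\cong\mathcal F_\mathrm{mol}\otimes\mathcal K_\infty .
\label{factor}
\end{align}
The ordered labels are those of an occupation number basis, so $\mathcal F_\mathrm{mol}$ is the Fock space of an ideal bosonic molecular field. Each of its quanta carries two atoms and the momentum $\mathbf Q_i$, and the occupation of its zero momentum mode is $M$.

To prove the mapping property we fix $i$ and $N$. We multiply the wave function of each atom by 1 for $k>\Lambda$ and by $\tau>0$ for $k\le\Lambda$. At fixed atom number this operation is bounded and has a bounded inverse. It transforms each $A_j$ into a multiple of the annihilation operator of the correspondingly filtered pair state. It therefore suffices to treat the filtered states, which are orthonormal after normalization because their total momenta differ. As $\tau\to0$, the $k^{-2}$ tail of $\phi_k$ makes their largest Schmidt weight $\eta'$ of order $\Lambda^{-4}/\Lambda^{-1}$. We choose $\Lambda$ and $\tau$ such that $2iN\eta'\le\frac12$.

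For the filtered operators, $[A_j,A_l^\dagger]-\delta_{jl}$ is a one-body operator of norm at most $2N\eta'$ on $N$-atom states. Call a list $\omega=(\omega_1,\ldots,\omega_i)$ of such states closed if $A_j\omega_l=A_l\omega_j$ for all $j,l\le i$. For a closed list,
\begin{align}
\Big\|\sum_jA_j^\dagger\omega_j\Big\|^2
&=\sum_{j,l}\Big(\|A_l\omega_j\|^2+\langle\omega_j|[A_j,A_l^\dagger]|\omega_l\rangle\Big)\nonumber\\
&\ge\frac12\sum_j\|\omega_j\|^2 .
\end{align}
The map $\psi\mapsto(A_1\psi,\ldots,A_i\psi)$ takes values in the closed lists. Its adjoint is bounded below on them, so it reaches all of them. The list $(0,\ldots,0,\omega_i)$ is closed whenever $\omega_i\in\mathcal K_{i-1}$. Its preimage lies in $\mathcal K_{i-1}$ and is mapped to $\omega_i$ by $A_i$, as required.

In summary, the molecular condensate in a Bose gas has a well defined occupation whenever the two-body bound state exists, however strongly the molecules overlap. Equation~(\ref{sandwich}) controls the error of the projection method in every state, and Eq.~(\ref{nm}) gives the molecular density in the parts of a pulse sequence that Ref.~\cite{KGJB03} had to exclude. These results concern the content of a given state. They do not imply that overlapping molecules are long lived, and they do not improve the approximations used to calculate $\Psi$ and $\Phi_k$. The occupations of the moving modes in Eq.~(\ref{factor}) may depend on the order of enumeration, and we have not obtained an analogue of Eq.~(\ref{nm}) for their total. Such a formula would be needed to describe a dense gas probed by a detector that does not select the molecular momentum.

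\end{document}
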